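# Blind Separation of up to 2M−1 Constant Modulus Sources With M Sensors and Its Exact Snapshot Requirement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blind separation methods for constant modulus (CM) signals commonly assume at least as many sensors as sources, and their finite-sample guarantee needs a number of snapshots that is quadratic in the number of sources. In this paper, we determine exactly when $N$ snapshots at $M$ sensors identify both the unknown mixing matrix and the waveforms of $d$ CM sources. With $m=\min\{M,d\}$, the factorization of the data is almost surely unique if and only if $(2m-d)N>d(2m-1)$, apart from two small cases of equality that are also unique. Hence, $2d$ snapshots suffice for $d\le M$, and $M$ sensors separate up to $2M-1$ sources. Moreover, we characterize all mixing matrices that permit separation: every nonempty group of sources must be smaller than twice the rank of its steering vectors. Finally, we show that the recovery is stable and give the first-order error of the least squares estimate.

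## I. Introduction

Phase and frequency modulated signals have a constant envelope, and blind receivers have exploited this property since the work of Godard [1] and of Treichler and Agee [2]. For a sensor array, the task is to factor the data into an unknown mixing matrix and a source matrix with entries of modulus one. The analytical constant modulus algorithm of van der Veen and Paulraj [3] computes this factorization from about $d^2$ snapshots if the number of sources $d$ does not exceed the number of sensors $M$. A count of equations and unknowns in [3] suggests that $2d$ snapshots should already make the factorization unique. Leshem, Petrochilos, and van der Veen [4] proved almost sure uniqueness from finitely many snapshots. However, their proof uses the linearization of [3], so it needs $d\le M$ and a number of snapshots of order $d^2$. To our knowledge, this is the best finite-sample guarantee for continuous phases.

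Less is known for $d>M$. The mixing matrix of independent sources can be identified from the distribution of the data [5] or from its cumulants [6], but this neither gives an exact finite-sample result nor recovers the waveforms. Waveforms can be recovered for certain finite alphabets [7]. For continuous phases, one sensor determines two CM signals of known amplitudes only up to a binary choice in every snapshot [8]. We are not aware of a result that says how many CM sources an uncalibrated array can separate, or from how many snapshots.

In this paper, we first answer both questions for all $M$, $d$, and $N$ and a generic mixing matrix. For $d\le M$, a dimension count of the kind used in phase retrieval [9] confirms the value $2d$. The main case is $d>M$, where the sources no longer lie in the row space of the data. Here, we follow the contact locus approach to uniqueness of Chiantini, Ciliberto, and Ottaviani [10], [11]. Its hypothesis is often checked by computer for individual problem sizes. We instead show for all sizes that the waveforms cannot move along a contact locus. For this purpose, we append the conjugate equations, as in widely linear processing [12], and prove that the relevant complex solutions are bounded and hence finite in number. Haagerup [13] used boundedness in a similar way to prove that there are finitely many cyclic $p$-roots.

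Our second contribution is a necessary and sufficient condition for an arbitrary fixed mixing matrix, which covers structured arrays. Finally, we analyze the effect of small noise.

Section II states the data model, and Section III studies the augmented equations. Generic and arbitrary mixing matrices are treated in Sections IV and V. Section VI contains the perturbation analysis, Section VII gives examples, and Section VIII concludes the paper.

*Notation:* The superscripts $^{\rm T}$, $^*$, $^{\rm H}$, and $^+$ denote the transpose, conjugate, conjugate transpose, and pseudo inverse. The unit circle is $\mathbb T$, and ${\rm j}^2=-1$. For vectors, $\odot$ and $\mathbf s^{-1}$ are the entrywise product and inverse, and $\mathbf 1$ is the all-ones vector. The matrix $\mathbf A_J$ consists of the columns of $\mathbf A$ indexed by $J$. A matrix of rank $r\ge1$ is called *uniform* if every $r$ of its columns are linearly independent.

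## II. Data Model

The noise-free measurements of $d$ narrowband CM sources are
$$
\mathbf X=\mathbf A\mathbf S=\sum_{k=1}^d\mathbf a_k\mathbf s_k^{\rm T},\qquad \mathbf A\in\mathbb C^{M\times d},\quad \mathbf S\in\mathbb T^{d\times N}.\tag{1}
$$
Both factors are unknown, and the source powers are absorbed into $\mathbf A$. The rows $\mathbf s_k^{\rm T}$ of $\mathbf S$ are the waveforms. Its columns are denoted by $\mathbf z_1,\dots,\mathbf z_N$.

The pairs $(\mathbf A,\mathbf S)$ and $(\mathbf A\mathbf G,\mathbf G^{-1}\mathbf S)$ are *equivalent* if $\mathbf G$ is a permutation matrix times a unitary diagonal matrix. A pair is *identifiable* if every $(\mathbf A',\mathbf S')\in\mathbb C^{M\times d}\times\mathbb T^{d\times N}$ with the same product is equivalent to it. No rank or genericity condition is imposed on the competing pair. "Almost every" refers to Lebesgue measure on the entries of $\mathbf A$ and the phases of $\mathbf S$. Thus, the phases may be dependent across sources and time, provided that they have a joint density.

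We remove the phase ambiguity by setting $\mathbf z_1=\mathbf 1$. The normalized pairs form a manifold $\mathcal P$ of real dimension
$$
D=2Md+d(N-1).
$$
Let $\Phi:\mathcal P\to\mathbb C^{M\times N}$ be the product map (1), and let $\mathbf J\in\mathbb R^{2MN\times D}$ be its Jacobian.

Sets that are defined by real polynomial conditions and quantifiers are semialgebraic. We use the following facts about them [14].

- **(F1)** A semialgebraic subset of our parameter manifolds either has an interior point, or has lower dimension and measure zero.
- **(F2)** Semialgebraic maps do not increase dimension. If the image has dimension at most $k$ and all fibers have dimension at most $l$, the domain has dimension at most $k+l$.
- **(F3)** If a semialgebraic condition has a solution for every parameter in an open set, a solution can be chosen smoothly on some nonempty open subset.
- **(F4)** A nonempty semialgebraic set $\mathcal S$ satisfies $\dim(\overline{\mathcal S}\setminus\mathcal S)<\dim\mathcal S$.

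We also use the following elementary fact.

- **(F5)** A nonzero polynomial in complex variables $a_i$, $b_i$, $z_l^{\pm1}$ is nonzero almost everywhere on the set where $b_i=a_i^*$ and $|z_l|=1$.

## III. Augmented Contact Equations

In this section, we describe the directions orthogonal to the data model and show that one such direction confines the waveforms to a finite set.

Let $\mathcal N(\mathbf A,\mathbf S)$ be the real vector space of all $\mathbf Y=[\mathbf y_1,\dots,\mathbf y_N]\in\mathbb C^{M\times N}$ with ${\rm Re}\,{\rm tr}(\mathbf Y^{\rm T}\delta\mathbf X)=0$ for every first-order variation $\delta\mathbf X$ of (1). It has dimension $2MN-{\rm rank}\,\mathbf J$ and is the same for equivalent pairs. Varying $\mathbf a_k$ and the individual phases shows that $\mathbf Y\in\mathcal N(\mathbf A,\mathbf S)$ if and only if every $(\mathbf a,\mathbf s)=(\mathbf a_k,\mathbf s_k)$ satisfies
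$$
\mathbf Y\mathbf s=\mathbf 0,\qquad s_n\,\mathbf y_n^{\rm T}\mathbf a\in\mathbb R,\quad n=1,\dots,N.\tag{2}
$$
The central property of these contact equations is the following.

**Theorem 1.** *Let $\mathbf Y$ be uniform. Then only finitely many $\mathbf s\in\mathbb T^N$ with $s_1=1$ satisfy (2) for some $\mathbf a$ with $\mathbf Y^{\rm T}\mathbf a\ne\mathbf 0$.*

*Proof:* Put $\boldsymbol\alpha=\mathbf Y^{\rm T}\mathbf a$ and $\boldsymbol\beta=\boldsymbol\alpha^*$. Since $\mathbf s^*=\mathbf s^{-1}$, the equations (2) and their conjugates give
$$
\mathbf Y\mathbf s=\mathbf 0,\qquad \mathbf Y^*\mathbf s^{-1}=\mathbf 0,\qquad \alpha_ns_n^2=\beta_n\quad\text{for all }n.\tag{3}
$$
Let $\mathcal Z$ be the set of all complex solutions of (3) in which $\mathbf s$ has no zero entry, and $\boldsymbol\alpha$ and $\boldsymbol\beta$ are unrelated nonzero vectors in the ranges of $\mathbf Y^{\rm T}$ and $\mathbf Y^{\rm H}$. We claim that the ratios $s_n/s_1$ are bounded on $\mathcal Z$. Rescaling the three vectors leaves these ratios unchanged, so we may assume $\|\boldsymbol\alpha\|_\infty=\|\boldsymbol\beta\|_\infty=1$.

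Let $r={\rm rank}\,\mathbf Y$. By uniformity, a vector in the range of $\mathbf Y^{\rm T}$ is a linear function of any $r$ of its entries. Hence, there is a $\kappa>0$, depending only on $\mathbf Y$, such that $I=\{n:|\alpha_n|<\kappa\}$ has fewer than $r$ elements. For $n\notin I$, (3) yields $|s_n|^2\le1/\kappa$. The columns of $\mathbf Y_I$ are independent, so $\mathbf Y\mathbf s=\mathbf 0$ expresses the entries in $I$ linearly through the others. Thus, $\|\mathbf s\|_\infty$ is bounded in terms of $\mathbf Y$. The same argument with $\boldsymbol\beta$ and $\mathbf Y^*$ bounds $\|\mathbf s^{-1}\|_\infty$, which proves the claim.

By Chevalley's theorem, the image of the constructible set $\mathcal Z$ under $s_n/s_1$ is finite or cofinite in $\mathbb C$. As it is bounded, it is finite. ∎

The hypothesis of Theorem 1 follows from the symmetry of the model in the snapshots and in the sources. Let $\rho$ be the maximal rank of $\mathbf J$ on $\mathcal P$.

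**Theorem 2.** *Let $d\ge M$ and $\rho<2MN$. There is a dense open set $\mathcal G\subset\mathcal P$ on which $\mathbf J$ has rank $\rho$ and $\mathcal N(\mathbf A,\mathbf S)$ contains a uniform $\mathbf Y$ with $\mathbf Y^{\rm T}\mathbf a_k\neq\mathbf 0$ for all $k$.*

*Proof:* See Appendix A.

## IV. Identifiability for Generic Mixing Matrices

### A. CM Vectors in the Source Row Space

We begin with the situation in which the row space of $\mathbf S$ is known.

**Lemma 1.** *Let $N\ge2d$. For almost every $\mathbf S$, every vector of $\mathbb T^N$ in the row space of $\mathbf S$ is a multiple of a row.*

*Proof:* Let $\mathbf w\in\mathbb C^d$ have at least two nonzero entries. Then $|\mathbf w^{\rm T}\mathbf z|^2$ is a nonconstant trigonometric polynomial on $\mathbb T^d$, so it equals one on a set of dimension at most $d-1$. After a phase rotation, $w_1$ is real, which leaves $2d-1$ real parameters. By (F2), the matrices $\mathbf S$ for which some such $\mathbf w^{\rm T}\mathbf S$ lies in $\mathbb T^N$ form a set of dimension at most $2d-1+N(d-1)<Nd$. ∎

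### B. The Exact Identifiability Region

Define $m=\min\{M,d\}$ and
$$
\Delta=(2m-d)N-d(2m-1).\tag{4}
$$
For $d\ge M$, we have $\Delta=2MN-D$. Our main result is as follows.

**Theorem 3.** *Let $M$, $d$, and $N$ be positive integers.*

1. *If $\Delta>0$, almost every $(\mathbf A,\mathbf S)$ is identifiable.*
2. *If $\Delta<0$, then for almost every $(\mathbf A,\mathbf S)$ the product has a continuum of inequivalent factorizations.*
3. *If $\Delta=0$, then for almost every $(\mathbf A,\mathbf S)$ the product has finitely many inequivalent factorizations. If $d=m\le2$, almost every pair is identifiable. Otherwise, a nonempty open set of pairs is not identifiable.*

*Proof:* See Appendices B and C.

The two exceptions in part 3 are $(d,N)=(1,1)$ and, for $M\geq2$, $(d,N)=(2,3)$. For $3\le d\le2M-1$, the least number of snapshots that gives almost sure identifiability is therefore
$$
N_{\min}=\left\lfloor\frac{d(2m-1)}{2m-d}\right\rfloor+1.\tag{5}
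$$
For $d\ge2M$, no number of snapshots suffices.

## V. Identifiability for Arbitrary Mixing Matrices

The steering matrices of a given array may form a set of measure zero, about which Theorem 3 is silent. We therefore fix $\mathbf A$ in this section. It remains unknown to the receiver, and the competing matrices are still unrestricted.

**Theorem 4.** *Let $\mathbf A\in\mathbb C^{M\times d}$ satisfy*
$$
|J|<2\,{\rm rank}\,\mathbf A_J\quad\text{for every nonempty }J\subset\{1,\dots,d\}.\tag{6}
$$
*If $N>d(2\,{\rm rank}\,\mathbf A-1)$, then $(\mathbf A,\mathbf S)$ is identifiable for almost every $\mathbf S$. Conversely, if (6) fails, then for every $N\ge3$ and almost every $\mathbf S$, the pair is not identifiable.*

*Proof:* See Appendix D.

For a uniform linear array and distinct spatial frequencies, ${\rm rank}\,\mathbf A_J=\min\{|J|,M\}$. In this case, (6) reduces to $d\le2M-1$. At the maximal load $d=2M-1$, the snapshot number in Theorem 4 coincides with (5).

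## VI. Performance of the Least Squares Estimate

Uniqueness alone does not exclude very different factorizations that fit the data almost exactly. The next result excludes them. Let $\mathbf X+\mathbf N$ be observed, let $\mathbf n\in\mathbb R^{2MN}$ contain the real and imaginary parts of the noise $\mathbf N$, and put $\nu=\|\mathbf n\|_2$.

**Theorem 5.** *Let $d\ge M$ and $\Delta>0$. For almost every $\mathbf p=(\mathbf A,\mathbf S)\in\mathcal P$, the matrix $\mathbf J$ has full column rank, and the following holds for all sufficiently small $\nu$. The function $\|\Phi(\cdot)-\mathbf X-\mathbf N\|_{\rm F}$ has a global minimizer on $\mathcal P$. After reordering the sources, every global minimizer $\hat{\mathbf p}$ satisfies, in local coordinates,*
$$
\hat{\mathbf p}-\mathbf p=\mathbf J^+\mathbf n+\mathcal O(\nu^2).\tag{7}
$$

*Proof:* See Appendix E.

For circularly symmetric white Gaussian noise of variance $\sigma^2$, the linear term in (7) has the covariance matrix $\frac{\sigma^2}{2}(\mathbf J^{\rm T}\mathbf J)^{-1}$. This is the deterministic Cramér–Rao bound, which is thus finite for up to $2M-1$ sources.

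## VII. Examples

Table I lists the least number of snapshots given by Theorem 3. A dash means that no number suffices.

**Table I. Least number of snapshots for almost sure identifiability**

| $M\backslash d$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|
| 2 | 3 | 10 | – | – | – | – | – | – |
| 3 | 3 | 6 | 11 | 26 | – | – | – | – |
| 4 | 3 | 6 | 8 | 12 | 22 | 50 | – | – |
| 5 | 3 | 6 | 8 | 10 | 14 | 22 | 37 | 82 |

At any fixed load $d/M<2$, the requirement is linear in $d$. For instance, $d=3M/2$ sources need $4d-2$ snapshots. The maximal number of sources $d=2M-1$ needs $d^2+1$.

## VIII. Conclusion

We have determined all numbers of sensors, sources, and snapshots for which a CM mixture is almost surely identifiable, and all mixing matrices that permit separation. An uncalibrated array of $M$ sensors determines up to $2M-1$ CM waveforms, and the solution is stable under small noise. These results concern identifiability and do not provide an efficient algorithm at the threshold. They also do not cover finite alphabets, and we do not claim that the snapshot number in Theorem 4 is optimal for each fixed matrix.

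## Appendix A. Proof of Theorem 2

We drop the normalization $\mathbf z_1=\mathbf 1$ in this proof, which does not change the range of $\mathbf J$. Write the characteristic polynomial of $\mathbf J\mathbf J^{\rm T}$ as $\lambda^{2MN-\rho}q(\lambda)$. The rank of $\mathbf J$ equals $\rho$ exactly where $q(0)\ne0$. At such points, $q(\mathbf J\mathbf J^{\rm T})$ is $q(0)$ times the orthogonal projector onto the kernel of $\mathbf J^{\rm T}$.

Identify $\mathbb R^{2MN}$ with $\mathbb C^{M\times N}$ and define
$$
\mathbf Y(\mathbf A,\mathbf S,\mathbf Z)=\big(q(\mathbf J\mathbf J^{\rm T})\,\mathbf Z\big)^*,\qquad\mathbf Z\in\mathbb C^{M\times N}.
$$
This map is real analytic on a connected manifold. It parametrizes $\mathcal N(\mathbf A,\mathbf S)$ wherever $q(0)\neq0$. It is unchanged if the sources are permuted, and every permutation matrix $\boldsymbol\Pi$ satisfies
$$
\mathbf Y(\mathbf A,\mathbf S\boldsymbol\Pi,\mathbf Z\boldsymbol\Pi)=\mathbf Y(\mathbf A,\mathbf S,\mathbf Z)\,\boldsymbol\Pi.\tag{8}
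$$

Let $r\ge1$ be the maximal rank of $\mathbf Y$. Some $r\times r$ minor is not identically zero. By (8), the same holds for these rows and every choice of $r$ columns. Moreover, a generic $\mathbf A$ has rank $M$, so $\mathbf Y^{\rm T}\mathbf A$ is not identically zero. By the symmetry in the sources, no $\mathbf Y^{\rm T}\mathbf a_k$ is identically zero.

These finitely many analytic functions and $q(0)$ are all nonzero on a dense open set. We obtain $\mathcal G$ by projecting this set onto $(\mathbf A,\mathbf S)$ and normalizing, since both maps are continuous, open, and surjective. ∎

## Appendix B. Proof of Theorem 3, Parts 1 and 2

*Reduction to $d\ge M$.* Let $M>d$ and ${\rm rank}\,\mathbf A=d$. Every factorization $\mathbf S=\mathbf W\mathbf S'$ gives $\mathbf X=(\mathbf A\mathbf W)\mathbf S'$, and inequivalent factorizations stay inequivalent. If $\mathbf S$ has rank $d$, all factorizations of $\mathbf X$ arise in this way, because $\mathbf A'$ must span the column space of $\mathbf X$. This rank condition holds almost everywhere if $\Delta\ge0$. Hence, all three parts follow from the case $M=d$, and we assume $d\ge M$ from now on.

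*Part 2.* If $\Delta<0$, then $\rho\le2MN<D$. The rank equals $\rho$ on an open set of full measure. By the constant rank theorem, the fibers of $\Phi$ have positive dimension there.

*Rank of the Jacobian.* Let $\Delta\ge0$. Then $d<2M$, and the identity
$$
d(2M-1)-(2d-1)(2M-d)=2(d-1)(d-M)\ge0
$$
shows that $N\ge2d-1$, with $N\ge2d$ if $\Delta>0$. We claim that
$$
\rho=D.\tag{9}
$$
Otherwise, $\rho<D\le2MN$. Take a point of $\mathcal G$ at which $\mathbf S$ has rank $d$, and take $\mathbf Y$ from Theorem 2. By the constant rank theorem, $\Phi$ maps a neighborhood of this point onto a $\rho$-dimensional manifold, and the local fiber through the point is connected and has positive dimension.

Along this fiber, the range of $\mathbf J$ is the fixed tangent space of that manifold at $\mathbf X$. Hence, (2) holds with the same $\mathbf Y$. The vectors $\mathbf Y^{\rm T}\mathbf a_k$ stay nonzero nearby, so $\mathbf S$ is locally constant on the fiber by Theorem 1. Then $\mathbf A=\mathbf X\mathbf S^+$ is constant as well, which is a contradiction.

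By (9), the image of every nonempty open semialgebraic set has dimension $D$. With (F1), we obtain
$$
\Phi^{-1}(\mathcal S)\text{ has measure zero if }\mathcal S\text{ is semialgebraic and }\dim\mathcal S<D.\tag{10}
$$

*Part 1.* Let $\Delta>0$, and suppose that the non-identifiable pairs have positive measure. By (F1) and (F3), there are a nonempty open set $U\subset\mathcal P$ and a smooth map $\psi:U\to\mathcal P$ such that $\Phi\circ\psi=\Phi$ and $\psi(\mathbf p)$ is never equivalent to $\mathbf p$. By (9), we may assume that $\mathbf J$ is injective on $U$. The chain rule then shows that $\psi$ is a local diffeomorphism and that
$$
\mathcal N(\psi(\mathbf p))=\mathcal N(\mathbf p),\qquad\mathbf p\in U.\tag{11}
$$
We can therefore choose $\mathbf p=(\mathbf A,\mathbf S)\in U$ such that $\psi(\mathbf p)\in\mathcal G$, no column of $\mathbf A$ vanishes, and $\mathbf S$ has rank $d$ and satisfies Lemma 1. Let $\mathbf Y$ be the matrix that Theorem 2 provides at $\psi(\mathbf p)=(\mathbf A',\mathbf S')$.

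We now vary the source amplitudes. For $\mathbf t$ in a small ball around $\mathbf 1$ in $\mathbb R^d$, write
$$
\psi(\mathbf A\,{\rm diag}(\mathbf t),\mathbf S)=(\mathbf A'(\mathbf t),\mathbf S'(\mathbf t)).
$$
A real scaling of $\mathbf a_k$ preserves (2). By (11), $\mathbf Y\in\mathcal N(\mathbf A'(\mathbf t),\mathbf S'(\mathbf t))$ for all these $\mathbf t$. Theorem 1 and continuity imply $\mathbf S'(\mathbf t)=\mathbf S'$, so that
$$
\sum_{k=1}^dt_k\mathbf a_k\mathbf s_k^{\rm T}=\mathbf A'(\mathbf t)\,\mathbf S'.
$$
Differentiation with respect to $t_k$ shows that $\mathbf s_k^{\rm T}$ lies in the row space of $\mathbf S'$. Thus, $\mathbf S$ and $\mathbf S'$ have the same $d$-dimensional row space. By Lemma 1 and the normalization, $\mathbf S'$ is a row permutation of $\mathbf S$. Then $\mathbf A'=\mathbf X\mathbf S'^+$ is the corresponding column permutation of $\mathbf A$. This contradicts the choice of $\psi$. ∎

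## Appendix C. Proof of Theorem 3, Part 3

Let $d\ge M$ and $\Delta=0$, so that $\mathbf J$ is square. By (9), the points with singular $\mathbf J$ form a set of dimension less than $D$. By (F2) and (10), the fiber through almost every pair avoids this set. Such a fiber is discrete and semialgebraic, and hence finite.

### 1) The case $d=M$

Here, $N=2d-1$, and $d=1$ is trivial. For $d=2$, the equation $|w_1+w_2z|^2=1$ has at most two solutions $z\in\mathbb T$ unless $w_1w_2=0$. The conclusion of Lemma 1 therefore holds for $N=3$, which gives identifiability.

For $d\ge3$, let $\mathbf w=[1,1,1,0,\dots,0]^{\rm T}$. We have $|\mathbf w^{\rm T}\mathbf z|=1$ for all $\mathbf z\in\mathbb T^d$ with $z_1=-z_2$ or $z_2=-z_3$. At such a point, the differential of $\frac12|\mathbf w^{\rm T}\mathbf z|^2$ with respect to $\mathbf w$ is
$$
\ell_{\mathbf z}(\mathbf v)={\rm Re}\{\mathbf v^{\rm T}\mathbf z/\mathbf w^{\rm T}\mathbf z\}.
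$$
Its vanishing on the first family forces $v_1=v_2$, ${\rm Re}\,v_3=0$, and $v_k=0$ for $k>3$. The second family forces $v_2=v_3$. The common kernel is thus ${\rm j}\mathbb R\mathbf w$, and we can choose $2d-1$ points with independent functionals as the columns of a matrix $\mathbf S_0$.

By the implicit function theorem, every $\mathbf S$ near $\mathbf S_0$ admits a vector $\tilde{\mathbf w}$ near $\mathbf w$ with $\tilde{\mathbf w}^{\rm T}\mathbf S\in\mathbb T^N$. Let $\mathbf W$ be the identity matrix with its first row replaced by $\tilde{\mathbf w}^{\rm T}$. For invertible $\mathbf A$, the pair $(\mathbf A\mathbf W^{-1},\mathbf W\mathbf S)$ is an inequivalent factorization.

### 2) The case $d>M$

Put $c=2M-d$ and $h=d-M$. Then $1\le c\le M-1$, $d\ge3$, and $cN=d(2M-1)$. Fix $\boldsymbol\zeta\in\mathbb T^d$ with distinct entries, all different from one.

It suffices to find $(\mathbf A,\mathbf S)\in\mathcal P$ such that $\mathbf J$ is invertible, $\mathbf A$ is uniform of rank $M$, and $\mathbf A(\mathbf 1-\boldsymbol\zeta)=\mathbf 0$. Indeed, replacing the first column of $\mathbf S$ by $\boldsymbol\zeta$ then gives a second pair with the same product. It is inequivalent, since the columns of $\mathbf A$ are pairwise non-parallel. By the inverse function theorem, every pair near the second one has an inequivalent competitor near the first.

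We augment the linearization of (1) by its conjugate and replace $\mathbf A^*$ by an independent matrix $\mathbf B$. A snapshot $\mathbf z$ then imposes
$$
\mathbf E\mathbf z=\mathbf A(\boldsymbol\tau\odot\mathbf z),\qquad \mathbf F\mathbf z^{-1}=-\mathbf B(\boldsymbol\tau\odot\mathbf z^{-1}).\tag{12}
$$
Here, $\mathbf E$ and $\mathbf F$ are the variations of $\mathbf A$ and $\mathbf B$, and every snapshot has its own $\boldsymbol\tau\in\mathbb C^d$. We call $(\mathbf E,\mathbf F)$ *compatible* with $\mathbf z$ if (12) has a solution $\boldsymbol\tau$. The pairs $(\mathbf A\,{\rm diag}(\boldsymbol\gamma),-\mathbf B\,{\rm diag}(\boldsymbol\gamma))$ are *trivial*. A snapshot is *regular* if $\mathbf E=\mathbf F=\mathbf 0$ forces $\boldsymbol\tau=\mathbf 0$.

The augmented Jacobian is invertible if all $N$ snapshots are regular and only trivial pairs are compatible with all of them. By (F5), applied to the free entries, we may verify this with $\mathbf z_1=\mathbf 1$, with arbitrary nonzero complex entries in $\mathbf z_2,\dots,\mathbf z_N$, and with unrelated matrices satisfying
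$$
\mathbf A(\mathbf 1-\boldsymbol\zeta)=\mathbf B(\mathbf 1-\boldsymbol\zeta^*)=\mathbf 0.
$$
We complete the two prescribed kernel vectors by $h-1$ generic vectors each. The prescribed vectors have no zero entry and are independent on any two coordinates. Hence:

- **(a)** $\mathbf A$ and $\mathbf B$ are uniform of rank $M$, so a kernel vector is a linear function of any $h$ of its entries.
- **(b)** The restrictions of the two kernels to any $2h$ coordinates intersect only in zero.

Let $\mathcal V$ be a space of pairs $(\mathbf E,\mathbf F)$ that contains the trivial ones. A set of regular snapshots *resolves* $\mathcal V$ if only trivial pairs in $\mathcal V$ are compatible with all of them. We use the following reduction rule. Suppose that $\mathbf z(\varepsilon)$ is regular for small $\varepsilon$, and that all limits, as $\varepsilon\to0$, of bounded pairs in $\mathcal V$ compatible with $\mathbf z(\varepsilon)$ lie in $\mathcal V'$. Then a set that resolves $\mathcal V'$, together with one $\mathbf z(\varepsilon)$, resolves $\mathcal V$. Otherwise, a limit of compatible unit-norm pairs orthogonal to the trivial ones would give a contradiction. Starting from the space of all pairs, we apply this rule $N-1$ times.

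*Step 1: Removing the column directions.* Split the indices into sets $P\ni k$ and $Q\ni l$ with $|P|,|Q|\le M$. Set $z_k=\varepsilon^{-2}$ and $z_l=\varepsilon^2$. Set the other entries to $\varepsilon^{-1}$ on $P$ and to $\varepsilon$ on $Q$. After normalization, the $d$ vectors $(z_i\mathbf a_i,-z_i^{-1}\mathbf b_i)$ have independent limits, so $\mathbf z$ is regular. Multiplying (12) by $\varepsilon^2$ shows that the columns of a limit pair satisfy
$$
\mathbf e_k\in{\rm span}\,\mathbf A_P,\qquad\mathbf f_l\in{\rm span}\,\mathbf B_Q.\tag{13}
$$

We process the columns in the order $\mathbf f_2,\mathbf e_1,\mathbf f_3,\mathbf e_2,\dots,\mathbf f_1,\mathbf e_d$, in which neighbors have different indices. The current column, say $\mathbf e_k$, ranges over ${\rm span}\,\mathbf A_K$ for a set $K\ni k$. Call $i=|K|-1$ its surplus, which is initially $M-1$.

- If $i\ge c$, extend $K$ to $M$ indices and delete $c$ elements of $K\setminus\{k\}$ to obtain $P$. Then $|Q|=M$, and (13), with any $l\in Q$, lowers the surplus by $c$.
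- If $0<i<c$ and the next column is $\mathbf f_l$, choose $|P|=M-i$ with $P\cap K=\{k\}$ and $l\notin P$. This is possible since $d>M$. Then (13) removes the surplus of $\mathbf e_k$ and lowers that of $\mathbf f_l$ by $c-i$.

The columns of $\mathbf F$ are treated symmetrically. Each snapshot removes $c$ of the $2d(M-1)$ surplus dimensions, until $r<c$ remain, all in $\mathbf e_d$. Modulo trivial pairs, the remaining space is given by
$$
\mathbf F=\mathbf 0,\qquad\mathbf E\mathbf z=\mathbf A(\mathbf g\odot\mathbf z+z_d\mathbf u)\quad\text{for all }\mathbf z,
$$
where $\mathbf g\in\mathbb C^d$ and $\mathbf u$ is supported on a set $L$ with $|L|=r$ and $d\notin L$. Equation (12) becomes
$$
(\mathbf g-\boldsymbol\tau)\odot\mathbf z+z_d\mathbf u\in\ker\mathbf A,\qquad\boldsymbol\tau\odot\mathbf z^{-1}\in\ker\mathbf B.\tag{14}
$$

*Step 2: Removing the amplitudes.* Split the indices into $P$, $H$, $Q$ with $|H|=c$, $|P|=|Q|=h$, and $d\in Q$. Let $\mathbf z$ equal $\varepsilon^{-1}$, $1$, and $\varepsilon$ on these sets, respectively, and put $\eta=\|\mathbf g\|+\|\mathbf u\|+\|\boldsymbol\tau\|$.

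The first vector in (14) is $\mathcal O(\varepsilon\eta)$ on $Q$, and the second is $\mathcal O(\varepsilon\eta)$ on $P$. By (a), both are $\mathcal O(\varepsilon\eta)$ in all entries. Hence, $\boldsymbol\tau-\mathbf g=\mathcal O(\varepsilon\eta)$ on $P\cup H$, and $\boldsymbol\tau=\mathcal O(\varepsilon\eta)$ on $H\cup Q$. It follows that $\|\boldsymbol\tau\|=\mathcal O(\|\mathbf g\|+\|\mathbf u\|)$. Thus, $\mathbf z$ is regular, and $\mathbf g$ vanishes on $H$ in the limit.

Since $c$ divides both $d(2M-1)$ and $2d(M-1)-r$, it divides $d+r$. We can therefore repeat this step until $\mathbf g$ is supported on a set $I\ni d$ of size $c-r$ that is disjoint from $L$.

*Step 3: The snapshot $\mathbf z=\mathbf 1$.* By (14), $\boldsymbol\tau\in\ker\mathbf B$ and $\boldsymbol\tau-\mathbf g-\mathbf u\in\ker\mathbf A$. These vectors agree on the $2h$ indices outside $I\cup L$. By (b) and (a), both vanish. As $I$ and $L$ are disjoint, $\mathbf g=\mathbf u=\mathbf 0$. Thus, $\mathbf 1$ is regular and resolves the remaining space.

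Every snapshot has removed exactly $c$ of the $d(2M-1)$ nontrivial dimensions, so exactly $N$ snapshots were used. ∎

## Appendix D. Proof of Theorem 4

Assume (6). The columns of $\mathbf A$ are then nonzero and pairwise non-parallel. The proof rests on the following lemma about a single snapshot.

**Lemma 2.** *For $\mathbf A'\in\mathbb C^{M\times d}$, let $\mathcal B(\mathbf A')$ be the set of all $\mathbf z\in\mathbb T^d$ such that $\mathbf A\mathbf z=\mathbf A'\mathbf z'$ for some $\mathbf z'\in\mathbb T^d$ with $(\mathbf A',\mathbf z')$ not equivalent to $(\mathbf A,\mathbf z)$. Then $\dim\mathcal B(\mathbf A')\le d-1$.*

*Proof:* We first show that, for each $k$ and almost every $\mathbf z$, the $d+1$ vectors
$$
{\rm j}z_1\mathbf a_1,\ \dots,\ {\rm j}z_d\mathbf a_d,\ z_k\mathbf a_k\tag{15}
$$
are independent over $\mathbb R$. By the matroid partition theorem [15], a finite family of vectors splits into two independent sets if and only if every subfamily has size at most twice its rank. By (6), this applies to the vectors $\mathbf a_l$, $l\ne k$, taken modulo $\mathbf a_k$. Call the two sets $P$ and $Q$.

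Augment the vectors (15) by their conjugates, write $z_l^{-1}$ for $z_l^*$, and let $z_l\to\infty$ on $P$ and $z_l\to0$ on $Q$. After normalization, the limits span the same space as the independent vectors $(\mathbf a_l,\mathbf 0)$, $l\in P\cup\{k\}$, and $(\mathbf 0,\mathbf a_l^*)$, $l\in Q\cup\{k\}$. The assertion follows from (F5).

Now suppose that the lemma fails. By (F1) and (F3), $\mathbf z'$ can be chosen as a smooth function of $\mathbf z$ on an open set on which (15) is independent for all $k$. Differentiation of $\mathbf A\mathbf z=\mathbf A'\mathbf z'$ shows that the real span of the ${\rm j}z_l\mathbf a_l$ is contained in that of the ${\rm j}z'_l\mathbf a'_l$. As the former has dimension $d$, the spans are equal, and no $\mathbf a'_l$ vanishes.

By (15), there is a vector $\mathbf y_0$ for which all $z_l\mathbf y_0^{\rm T}\mathbf a_l$ are real and nonzero, with signs $\sigma_l$. For $\mathbf y$ near $\mathbf y_0$, define
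$$
z_l(\mathbf y)=\sigma_l|\mathbf y^{\rm T}\mathbf a_l|/(\mathbf y^{\rm T}\mathbf a_l).
$$
By the equality of the spans, the numbers $z'_l\mathbf y^{\rm T}\mathbf a'_l$ are real as well. On a smaller open set, they are nonzero with constant signs $\sigma'_l$. Multiplying $\mathbf A\mathbf z=\mathbf A'\mathbf z'$ by $\mathbf y^{\rm T}$ gives
$$
\sum_l\sigma_l|\mathbf y^{\rm T}\mathbf a_l|=\sum_l\sigma'_l|\mathbf y^{\rm T}\mathbf a'_l|.\tag{16}
$$

Functions $|\mathbf y^{\rm T}\mathbf a|$ with nonzero, pairwise non-parallel $\mathbf a$ are linearly independent on every open set. Indeed, on a generic complex line through this set, they are multiples of $(1-\mu_it)^{1/2}(1-\mu_i^*t^*)^{1/2}$ with distinct $\mu_i$. The coefficients of $1,t,t^2,\dots$ then form a Vandermonde system.

Consequently, each of the $d$ directions $\mathbf a_l$ occurs on the right side of (16). After reordering, $\mathbf a'_l=\gamma_l\mathbf a_l$ with $\sigma'_l|\gamma_l|=\sigma_l$. Hence, $|\gamma_l|=1$ and $z'_l=z_l/\gamma_l$. The two pairs are equivalent, which is a contradiction. ∎

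*Sufficiency.* We may assume ${\rm rank}\,\mathbf A=M$. Otherwise, we project $\mathbf A'$ onto the column space of $\mathbf A$. Uniqueness for the projected problem determines $\mathbf S'$ up to equivalence, and then $\mathbf A'=\mathbf X\mathbf S'^+$.

Consider an inequivalent factorization $(\mathbf A',\mathbf S')$. If $\mathbf A'$ equals $\mathbf A$ up to order and phases, some column of $\mathbf S$ lies in $\mathcal B(\mathbf A)$, which is an event of measure zero. If not, all columns lie in $\mathcal B(\mathbf A')$. We can make the first row of $\mathbf A'$ real, which leaves $d(2M-1)$ parameters. By Lemma 2 and (F2), these matrices $\mathbf S$ form a set of dimension at most $d(2M-1)+N(d-1)<Nd$.

*Necessity.* Let $J$ be nonempty with $|J|\ge2r$, where $r={\rm rank}\,\mathbf A_J$. Consider the map $\mathbf z_J\mapsto\mathbf A_J\mathbf z_J$ from $\mathbb T^{|J|}$ to $\mathbb C^r$. If its generic rank is less than $|J|$, almost every point lies on a fiber of positive dimension. Otherwise, $|J|=2r$, and almost every point maps to a regular value. A regular value has an even number of preimages, because a map from a closed manifold to $\mathbb R^{2r}$ has degree zero modulo two.

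In both cases, we can change $\mathbf z_1$ alone without changing $\mathbf X$. The new pair is inequivalent. Indeed, the ratios of the entries of $\mathbf z_2$ and $\mathbf z_3$ are almost surely distinct, so only $\mathbf G=\mathbf I$ fixes both columns. ∎

## Appendix E. Proof of Theorem 5

The set of all triples $(\mathbf A/(1+\|\mathbf A\|_{\rm F}),\mathbf S,\mathbf A\mathbf S)$ with $(\mathbf A,\mathbf S)\in\mathcal P$ is semialgebraic of dimension $D$. By (F4) and (F2), the limits of $\mathbf A_i\mathbf S_i$ along sequences with $\|\mathbf A_i\|_{\rm F}\to\infty$ lie in a semialgebraic set of dimension less than $D$. By (9), (10), and Theorem 3, almost every $\mathbf p$ is identifiable, has an injective Jacobian, and has a product $\mathbf X$ outside this set.

For such a $\mathbf p$, every sequence with $\Phi(\mathbf p_i)\to\mathbf X$ is bounded, and its limit points are reorderings of $\mathbf p$. For small $\nu$, the set $\{\|\Phi-\mathbf X\|_{\rm F}\le2\nu\}$ is therefore compact and lies in small neighborhoods of these reorderings. It contains every point that fits the noisy data at least as well as $\mathbf p$, so a global minimizer exists.

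After reordering, the injectivity of $\mathbf J$ gives $\hat{\mathbf p}-\mathbf p=\mathcal O(\nu)$. Expanding the stationarity condition yields
$$
\mathbf J^{\rm T}\mathbf J(\hat{\mathbf p}-\mathbf p)=\mathbf J^{\rm T}\mathbf n+\mathcal O(\nu^2),
$$
which is (7). ∎

## References

[1] D. N. Godard, "Self-recovering equalization and carrier tracking in two-dimensional data communication systems," *IEEE Trans. Commun.*, vol. 28, 1980.

[2] J. R. Treichler and B. G. Agee, "A new approach to multipath correction of constant modulus signals," *IEEE Trans. Acoust., Speech, Signal Process.*, vol. 31, 1983.

[3] A.-J. van der Veen and A. Paulraj, "An analytical constant modulus algorithm," *IEEE Trans. Signal Process.*, vol. 44, 1996.

[4] A. Leshem, N. Petrochilos, and A.-J. van der Veen, "Finite sample identifiability of multiple constant modulus sources," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

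[5] J. Eriksson and V. Koivunen, "Complex random vectors and ICA models: Identifiability, uniqueness, and separability," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[6] L. De Lathauwer, J. Castaing, and J.-F. Cardoso, "Fourth-order cumulant-based blind identification of underdetermined mixtures," *IEEE Trans. Signal Process.*, vol. 55, 2007.

[7] P. Comon, "Blind identification and source separation in 2×3 under-determined mixtures," *IEEE Trans. Signal Process.*, vol. 52, 2004.

[8] J. Hamkins, "An analytic technique to separate cochannel FM signals," *IEEE Trans. Commun.*, vol. 48, 2000.

[9] R. Balan, P. Casazza, and D. Edidin, "On signal reconstruction without phase," *Appl. Comput. Harmon. Anal.*, vol. 20, 2006.

[10] L. Chiantini and C. Ciliberto, "Weakly defective varieties," *Trans. Amer. Math. Soc.*, vol. 354, 2002.

[11] L. Chiantini and G. Ottaviani, "On generic identifiability of 3-tensors of small rank," *SIAM J. Matrix Anal. Appl.*, vol. 33, 2012.

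[12] P. J. Schreier and L. L. Scharf, *Statistical Signal Processing of Complex-Valued Data*. Cambridge Univ. Press, 2010.

[13] U. Haagerup, "Cyclic p-roots of prime length p and related complex Hadamard matrices," arXiv:0803.2629, 2008.

[14] J. Bochnak, M. Coste, and M.-F. Roy, *Real Algebraic Geometry*. Springer, 1998.

[15] J. Edmonds, "Minimum partition of a matroid into independent subsets," *J. Res. Nat. Bur. Standards*, vol. 69B, 1965.
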